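\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}
\newenvironment{Prf}[2]{\par\bigskip\noindent\refstepcounter{Thm}\label{#2:prf}%
\textbf{Proof \theThm\ for #1~\ref{#2}.}}{\hfill\qed\par\bigskip}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\PrPf}{\mathsf{P}}
\newcommand{\Pk}{\mathbf{P}}
\newcommand{\Gk}{\mathbf{G}}
\newcommand{\E}{\mathbb{E}}
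\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ins}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Indep}{\mathrel{\perp\!\!\!\perp}}

\begin{document}

\title{\bfseries Resampling the Noise\\[2mm]
\large A Short Proof of the Global Markov Property\\ for Quasi-Universal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Forr\'e's \emph{global Markov property} for causal Bayesian networks over quasi-universal spaces. The input spaces are arbitrary, the three sets of nodes may overlap, and the conclusion is a single Markov kernel that works for all inputs.

The separation hypothesis divides the noise variables between two parties, who produce the conditioning variables by exchanging messages. A two-case induction shows that the noise of the first party can be \emph{resampled} from the messages alone. The only analytic construction is one explicit formula, justified by L\'evy's martingale theorem. No separoid rules, uniqueness of factorizations or perfect measures are needed, and no disintegration theorem is quoted.

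The same argument allows some outputs to take values in function spaces. The formula also gives all three cases of Forr\'e's disintegration theorem.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Motivation}

Quasi-Borel spaces, see \cite{Heu17}, combine probability theory with function spaces. Their variant, the \emph{quasi-universal spaces} of \cite{For21a}, was introduced so that a Markov kernel could be the value of a node in a graphical model. The theorem towards which that paper is directed is the \emph{global Markov property} for causal Bayesian networks with standard output spaces and arbitrary input spaces:
\[ A \perp_\Gk B \mid C \qquad\implies\qquad X_A \Indep X_B \mid X_C. \]
The right hand side is \emph{transitional conditional independence}, see \cite{For21b}. It asks for one kernel that produces $X_A$ from $X_C$, whatever the inputs are.

\begin{figure}[ht]
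\centering
\begin{tikzpicture}[>=latex,every node/.style={draw,circle,minimum size=9mm}]
\node[blue] (X) at (3,1.6) {$X$};
\node[blue] (Y1) at (0,0) {$Y_1$};
\node[teal] (Y2) at (3,0) {$Y_2$};
\node[blue] (Y3) at (6,0) {$Y_3$};
\node[teal,rectangle] (T) at (3,-1.6) {$T$};
\foreach \a/\b in {X/Y1,X/Y3,Y1/Y2,Y2/Y3,T/Y2} \draw[->] (\a)--(\b);
\end{tikzpicture}
\caption{An adaptive experiment with input $T$. The first party controls $X$, $Y_1$, $Y_3$ and the second one controls $T$, $Y_2$.}
\label{fig:adaptive}
\end{figure}

As an example, consider Figure~\ref{fig:adaptive}. A quantity $X$ is measured twice, with results $Y_1$ and $Y_3$. In between, a setting $Y_2$ is chosen from $Y_1$ by a policy $T$, which is itself a Markov kernel. The theorem says that one posterior for $X$ given $(Y_1,Y_2,Y_3)$ is correct for every policy. For discrete variables this is a cancellation in Bayes' formula. In general, different policies can give mutually singular distributions, and there is no common density to cancel in.

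The classical proof of \cite{Lau90} uses densities and has no inputs. The proof in \cite{For21a} runs the graph induction of \cite{For21b} on a list of asymmetric separoid rules. These rest on a disintegration theorem, imported from measurable spaces by means of perfect measures, and on the essential uniqueness of factorizations. A further lemma removes the side conditions on the inputs. The proof in \cite{FK23} translates the graph into a string diagram and works in any Markov category with conditionals. It takes conditionals as an axiom, and the Markov category for which \cite{For21a} verifies this axiom contains only standard spaces.

Our starting point is that Figure~\ref{fig:adaptive} describes a conversation. One party holds the noise of $X$, $Y_1$, $Y_3$. The other holds $T$ and the noise of $Y_2$. They announce $Y_1,Y_2,Y_3$ in turn. We update the posterior of the first party's noise whenever that party speaks, and leave it alone otherwise. The result never refers to what the second party holds. Every separation statement turns out to be of this form.

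\subsection{Contributions}

We prove the global Markov property in Theorem~\ref{thm:gmp}. The proof has three steps.
\begin{enumerate}
\item One formula inverts a random variable, measurably in an arbitrary parameter, see Lemma~\ref{lem:inversion}.
\item Repeating this inversion resamples the noise of one party from a whole conversation, see Lemma~\ref{lem:resampling}.
\item One concatenation of walks divides the network between two parties, see Lemma~\ref{lem:splitting}.
\end{enumerate}

\medskip\noindent\textbf{What becomes simpler.}
We work with functions of uniform variables throughout. Identities between their laws hold on the full induced $\sigma$-algebras, so nothing has to be extended from a smaller one. The graph and the sets $A,B,C$ stay fixed, and no ancestral subgraph or moral graph is formed. The inputs and all the noise of the second party become a single parameter $w$, on which nothing is ever conditioned. This is why the input spaces need no hypothesis. No result of \cite{For21a} or \cite{For21b} is used.

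\medskip\noindent\textbf{What is borrowed.}
The closest earlier argument is that of \cite{HDC21}, which splits the noise variables in the same way and deduces conditional independence for discrete variables. Lemma~\ref{lem:splitting} is one direction of the equivalence between d-separation and \emph{topological separation} from \cite{DCH21}, adapted to inputs and overlapping sets. For discrete messages, Lemma~\ref{lem:resampling} is the familiar fact that public communication keeps independent data conditionally independent, see \cite{AC93,Mau93}. The discrete proofs can use that the level sets of the conditioning variables are rectangles. This is not enough for continuous variables, see \cite{May24} Section 8, so we condition one step at a time, an idea also present in \cite{FK23}.

Sampling by quantile functions and constructing parametrized conditional distributions by martingales are classical, see \cite{Kal21,Kal17}. The former appears for quasi-Borel spaces in \cite{Heu17} Thm.\ 26. Our contribution is to combine these ideas into a direct proof of the full theorem.

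\medskip\noindent\textbf{Structure of this paper.}
Section~\ref{sec:qus} recalls the spaces and introduces samplers. Section~\ref{sec:resampling} contains the two probabilistic steps, and Section~\ref{sec:causal} the graphical step and the theorem. The complete argument consists of Proofs~\ref{lem:substitution:prf}--\ref{thm:gmp:prf} in Appendix~\ref{app:main}. Appendix~\ref{app:disint} derives the disintegration theorem as a by-product and can be skipped.

\section{Quasi-Universal Spaces}
\label{sec:qus}

\subsection{Spaces and Markov Kernels}

The definitions in this subsection are those of \cite{For21a}. We take $\Omega:=[0,1]$, with the $\sigma$-algebra $\Bcal_\Omega$ of universally measurable sets and Lebesgue measure $\lambda$. A Borel isomorphism transports everything to the Hilbert cube used there.

\begin{Def}[Quasi-universal spaces]
A \emph{quasi-universal space} is a set $\Xcal$ with a set $\Xcal^\Omega$ of maps $\Omega\to\Xcal$ that contains the constants and is closed under precomposition with measurable self-maps of $(\Omega,\Bcal_\Omega)$. These self-maps form $\Omega^\Omega$. A map $f:\Xcal\to\Ycal$ is \emph{quasi-measurable} if $f\circ\Xcal^\Omega\ins\Ycal^\Omega$. Products are formed componentwise. The \emph{events} of $\Xcal$ are:
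\[ \Bcal_\Xcal:=\{D\ins\Xcal \mid \alpha^{-1}(D)\in\Bcal_\Omega \text{ for all }\alpha\in\Xcal^\Omega\}. \]
The space $\Xcal$ is called:
\begin{enumerate}
\item \emph{standard} if it is empty or there are quasi-measurable maps $\iota:\Xcal\to\Omega$ and $\rho:\Omega\to\Xcal$ with $\rho\circ\iota=\id$,
\item \emph{countably separated} if countably many events $D_1,D_2,\dots$ separate its points.
\end{enumerate}
\end{Def}

\begin{Rem}[Measurability]
\label{rem:meas}
Quasi-measurable maps pull events back to events. If a map $\Omega\to[0,1]^n$ pulls Borel sets back into $\Bcal_\Omega$, then it does so for all universally measurable sets, as one sees by squeezing them between Borel sets. This has the following consequences.
\begin{enumerate}
\item A map $\Xcal\to\Omega$ is quasi-measurable if and only if it is measurable from $\Bcal_\Xcal$ to the Borel sets.
\item $\Bcal_{\Omega^n}$ contains the universally measurable sets. It contains no others, because a Borel isomorphism $\Omega\to\Omega^n$ is quasi-measurable. So probability measures on $\Bcal_{\Omega^n}$ are determined on Borel sets.
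\item $\Xcal$ is countably separated if and only if there is an injective quasi-measurable map $\iota:\Xcal\to\Omega$. Take $\iota=\sum_n3^{-n}1_{D_n}$, or conversely the preimages of rational intervals. In particular, standard spaces are countably separated.
\end{enumerate}
\end{Rem}

\begin{Def}[Markov kernels]
Let $\PrPf(\Xcal)$ be the set of measures $\alpha_*\lambda$ on $\Bcal_\Xcal$ with $\alpha\in\Xcal^\Omega$. A map $K:\Zcal\to\PrPf(\Xcal)$ is a \emph{Markov kernel} if for each $\zeta\in\Zcal^\Omega$ there is a quasi-measurable $\alpha:\Omega\times\Omega\to\Xcal$ with $K(\,\cdot\,|\zeta(\omega))=\alpha(\omega,\cdot)_*\lambda$ for all $\omega$.\footnote{In \cite{For21a} any probability measure on $\Omega$ may stand in place of $\lambda$. This gives the same notions, since each is the image of $\lambda$ under its quantile function.}
The \emph{product} of kernels $Q:\Ycal\times\Zcal\to\PrPf(\Xcal)$ and $K:\Zcal\to\PrPf(\Ycal)$ is:
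\[ (Q\otimes K)(D|z):=\int Q(D^y|y,z)\,K(dy|z),\qquad D\in\Bcal_{\Xcal\times\Ycal}, \]
where $D^y:=\{x\mid (x,y)\in D\}$. The kernel $Q$ may ignore some of its arguments.
\end{Def}

\subsection{Random Elements and Samplers}

\begin{Not}
The letters $U,U',U''$ denote independent uniform variables. A \emph{random element} of $\Xcal$ is a quasi-measurable function of finitely many independent uniform variables, with values in $\Xcal$. We write $X\sim X'$ if two random elements have the same law on $\Bcal_\Xcal$. This relation is preserved by quasi-measurable maps.
\end{Not}

\begin{Def}[Sampler]
A \emph{sampler} for a kernel $K:\Zcal\to\PrPf(\Xcal)$ is a quasi-measurable map $f:\Zcal\times\Omega\to\Xcal$ such that $f(z,U)$ has law $K(\,\cdot\,|z)$ for every $z\in\Zcal$.
\end{Def}

Directly from the definitions, every quasi-measurable $f:\Zcal\times\Omega\to\Xcal$ is a sampler for a Markov kernel. Samplers are combined by the following form of Fubini's theorem.

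\begin{Lem}[Substitution, see Proof~\ref{lem:substitution:prf}]
\label{lem:substitution}
Let $\varphi:\Zcal\times\Omega^n\to\Xcal$ be quasi-measurable, $D\in\Bcal_\Xcal$, and $U$ uniform on $\Omega^n$. Then $z\mapsto\Pr(\varphi(z,U)\in D)$ is quasi-measurable. For every random element $Z$ of $\Zcal$ that does not involve $U$ we have:
\[ \Pr(\varphi(Z,U)\in D)=\int\Pr(\varphi(z,U)\in D)\,\Pr(Z\in dz). \]
\end{Lem}

So the law of $\varphi(Z,U)$ depends only on the law of $Z$ and the laws of the $\varphi(z,U)$. Also, if $f$ is a sampler for $Q$, and $Y$ has law $K(\,\cdot\,|z)$ and does not involve $U$, then $(f(Y,z,U),Y)$ has law $(Q\otimes K)(\,\cdot\,|z)$. We refer to these facts as \emph{substitution}.

\begin{Lem}[Existence of samplers, see Proof~\ref{lem:sampler:prf}]
\label{lem:sampler}
A Markov kernel $\Zcal\to\PrPf(\Xcal)$ has a sampler if $\Xcal$ or $\Zcal$ is standard.
\end{Lem}

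\section{Resampling}
\label{sec:resampling}

\subsection{Resampling from One Message}

Given the value of a function of $U$, we want to draw a new copy of $U$ that is consistent with this value.

\begin{Lem}[Inversion, see Proof~\ref{lem:inversion:prf}]
\label{lem:inversion}
Let $h:\Zcal\times\Omega\to\Ycal$ be quasi-measurable, with $\Ycal$ countably separated and $\Zcal$ arbitrary. Then there is a quasi-measurable $g:\Zcal\times\Ycal\times\Omega\to\Omega$ such that for every $z\in\Zcal$:
\[ (U,\,Y)\sim(g(z,Y,U'),\,Y),\qquad\text{where } Y:=h(z,U). \]
\end{Lem}

\subsection{Resampling from a Conversation}

Now one party holds $u\in\Omega$ and another holds $w\in\Wcal$. Each message is computed from the earlier messages and the data of its sender.

\begin{Lem}[Resampling, see Proof~\ref{lem:resampling:prf}]
\label{lem:resampling}
Let $\Wcal,\Ycal_1,\dots,\Ycal_m$ be quasi-universal spaces. Let the maps $Y_k:\Omega\times\Wcal\to\Ycal_k$ be defined recursively, each by a rule of one of the forms:
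\begin{enumerate}
\item[(a)] $Y_k=a_k(Y_1,\dots,Y_{k-1},u)$, with $\Ycal_k$ countably separated, or:
\item[(b)] $Y_k=b_k(Y_1,\dots,Y_{k-1},w)$,
\end{enumerate}
with $a_k$, $b_k$ quasi-measurable. Then there is a quasi-measurable map
$\Gamma:\Ycal_1\times\dots\times\Ycal_m\times\Omega\to\Omega$ such that for every $w\in\Wcal$:
\[ (U,\,Y)\sim(\Gamma(Y,U'),\,Y),\qquad\text{where } Y:=(Y_1,\dots,Y_m)(U,w). \]
\end{Lem}

Note that $w$ is not an argument of $\Gamma$.

\section{Causal Models}
\label{sec:causal}

\subsection{Splitting the Graph}

\begin{Def}[Graphs and separation, see \cite{For21a}]
Let $\Gk$ be a finite directed acyclic graph whose nodes are divided into \emph{inputs} $J$, which have no parents, and \emph{outputs} $V$. Walks may traverse edges in either direction, may repeat nodes and edges, and may consist of a single node. An inner node of a walk is a \emph{collider} if both adjacent edges point into it.

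A walk is \emph{blocked} by $C\ins J\cup V$ if one of its ends or inner non-colliders lies in $C$, or if one of its colliders is neither in $C$ nor an ancestor of a node in $C$. We write $A\perp_\Gk B\mid C$ if every walk from $A$ to $J\cup B$ is blocked by $C$.
\end{Def}

\begin{Not}
For fixed $C$ and a node $v$ we define recursively:
\[ S(v):=\{v\}\cup\bigcup_{p\in\Pa(v)\sm C}S(p). \]
So $S(v)$ consists of the starting points of those directed walks to $v$ whose nodes other than $v$ lie outside $C$.
\end{Not}

These are the nodes whose noise is needed to compute $X_v$ once the earlier values in $C$ are known. The set $L$ below collects the noise of the first party.

\begin{Lem}[Splitting, see Proof~\ref{lem:splitting:prf}]
\label{lem:splitting}
If $A\perp_\Gk B\mid C$ then there is a set $L\ins V$ such that:
\begin{enumerate}
\item $S(v)\ins L$ for all $v\in A\sm C$,
\item $S(v)\cap L=\emptyset$ for all $v\in B\sm C$,
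\item $S(v)\ins L$ or $S(v)\cap L=\emptyset$ for each $v\in C$.
\end{enumerate}
\end{Lem}

\subsection{The Global Markov Property}

\begin{Def}[Causal Bayesian network, see \cite{For21a}]
A \emph{causal Bayesian network} on $\Gk$ assigns a quasi-universal space $\Xcal_v$ to every node and a Markov kernel $\Pk_v:\Xcal_{\Pa(v)}\to\PrPf(\Xcal_v)$ to every output, where $\Xcal_D:=\prod_{v\in D}\Xcal_v$. Its \emph{joint kernel} $\Pk(X_V\|X_J)$ is the product of the $\Pk_v$ along a topological order, with children to the left of their parents.

For an input $x_J$ we let $\Pk(X_A,X_B,X_C\|X_J=x_J)$ be the image of $\Pk(X_V\|X_J=x_J)$ under the map that sends $x_V$ to the coordinates $(x_A,x_B,x_C)$ of $(x_V,x_J)$. We write $X_A\Indep X_B\mid X_C$ if there is a Markov kernel $Q:\Xcal_C\to\PrPf(\Xcal_A)$ such that:
\begin{equation}
\label{eq:tci}
\Pk(X_A,X_B,X_C\|X_J)=Q(X_A|X_C)\otimes\Pk(X_B,X_C\|X_J),
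\end{equation}
on all events of $\Xcal_A\times\Xcal_B\times\Xcal_C$ and for every input.
\end{Def}

\begin{Thm}[Global Markov property, see Proof~\ref{thm:gmp:prf}]
\label{thm:gmp}
Consider a causal Bayesian network with arbitrary input spaces, and sets $A,B,C\ins J\cup V$, which may overlap. Assume that:
\begin{enumerate}
\item $\Xcal_v$ is standard for every $v\in V$, or, more generally:
\item every $\Pk_v$ has a sampler, and $\Xcal_c$ is countably separated for every $c\in C\cap V$.
\end{enumerate}
Then we have the implication:
\[ A\perp_\Gk B\mid C\qquad\implies\qquad X_A\Indep X_B\mid X_C. \]
\end{Thm}

The first case is the theorem of \cite{For21a}. It includes the partially generic networks of that paper, whose inputs are Markov kernels.

\begin{Eg}[Random functions as outputs]
\label{eg:functions}
The counterfactual model in \cite{For21a} has edges $Z\to X\to Y$ and $Z\to E\to Y$, where $E$ takes values in a function space $\Ycal^\Xcal$ and $Y=E(X)$. Let $\Xcal,\Ycal,\Zcal$ be standard. The kernels of $Z$, $X$, $E$ have standard domains and thus samplers, and evaluation is a sampler for the kernel of $Y$. So the second case applies to every $C$ that does not contain $E$, whether or not $\Ycal^\Xcal$ is standard.
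\end{Eg}

\subsection{Disintegration as a By-product}

The disintegration theorem of \cite{For21a} is not used above. It also follows from the tools developed here.

\begin{Cor}[Disintegration, see Proof~\ref{cor:disint:prf}]
\label{cor:disint}
Assume one of the following:
\begin{enumerate}
\item $\Ycal$ is countably separated and $\Xcal$ is standard,
\item $\Ycal$ is countably separated and $\Zcal$ is standard,
\item $\Ycal$ is countable and $\Ycal^\Omega$ consists of all maps with fibres in $\Bcal_\Omega$.
\end{enumerate}
Then every Markov kernel $K:\Zcal\to\PrPf(\Xcal\times\Ycal)$ factors as $K=Q\otimes K_\Ycal$, where $K_\Ycal$ is its marginal on $\Ycal$ and $Q:\Ycal\times\Zcal\to\PrPf(\Xcal)$ is a Markov kernel. The same holds with $\Zcal\times\Omega$ in place of $\Zcal$, which is the statement that $\otimes$ is a quotient map.
\end{Cor}

\section{Discussion}

\subsection{Results}

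The kernel in \eqref{eq:tci} has a direct description: resample the noise of the first party from $X_C$, then recompute $X_A$ from that noise. Constructing it takes one application of Lemma~\ref{lem:inversion} for each node in $C\cap L$ and no other conditioning. Standardness of the outputs only serves to provide samplers and to separate the points of these nodes' spaces.

\subsection{Limits of the Argument}

Acyclicity is what orders the messages, so the proof says nothing about cyclic models. It also does not settle whether countably separated outputs suffice when the kernels have no samplers. The categorical results of \cite{For21a}, and its Kolmogorov extension and de Finetti theorems, are separate from the Markov property and are not treated here.

\appendix
\section{Appendix - Proof of the Global Markov Property}
\label{app:main}

Besides the $\pi$-$\lambda$ theorem and the Borel isomorphisms between the cubes $[0,1]^n$, $n\in\{1,2,\dots,\infty\}$, we use two textbook results.
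\begin{enumerate}
\item \emph{Fubini's theorem}, see \cite{Fremlin} 252. If $D$ is measurable for the completion of a product $\mu\otimes\nu$ of probability measures, then $\omega\mapsto\nu(D_\omega)$ is almost everywhere defined and measurable for the completion of $\mu$. Its integral is $(\mu\otimes\nu)(D)$.
\item \emph{L\'evy's theorem}, see \cite{Kal21}. If $\sigma$-algebras $\Fcal_n$ increase and generate $\Fcal$, then $\Pr(D|\Fcal_n)\to\Pr(D|\Fcal)$ almost surely for every event $D$.
\end{enumerate}

\subsection{Random Elements and Samplers}

\begin{Prf}{Lemma}{lem:substitution}
Let $\zeta:\Omega^m\to\Zcal$ be quasi-measurable. By Remark~\ref{rem:meas} the set
\[ \{(\omega,u)\mid\varphi(\zeta(\omega),u)\in D\} \]
and all its sections are universally measurable. Fubini's theorem for $\mu\otimes\lambda^n$, with $\mu$ arbitrary, shows that $\omega\mapsto\Pr(\varphi(\zeta(\omega),U)\in D)$ is universally measurable. For $m=1$ this is the first claim. Taking $\zeta=Z$ and $\mu=\lambda^m$ gives the formula.
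\end{Prf}

The next two proofs share a quantile construction. Given any quasi-measurable maps $F_r:\Tcal\to\Omega$, indexed by the rationals $r\in[0,1]$, put:
\[ q_F(t,u):=\inf\big(\{r\mid u<F_r(t)\}\cup\{1\}\big). \]
For $s\in(0,1]$ we have $q_F(t,u)<s$ if and only if $u<\sup_{r<s}F_r(t)$. So $q_F$ is quasi-measurable and:
\begin{equation}
\label{eq:quantile}
\Pr(q_F(t,U)<s)=\sup_{r<s}F_r(t).
\end{equation}
This does not require $F_r(t)$ to be monotone in $r$, so there will be no exceptional sets to repair.

\begin{Prf}{Lemma}{lem:sampler}
Call the kernel $K$. If $\Zcal$ is empty there is nothing to prove, and otherwise $\Xcal$ is non-empty too. Let $\iota,\rho$ be the two maps of the space that is standard.

If this space is $\Zcal$, the definition of a kernel provides a sampler $\alpha$ for $K\circ\rho$. Then $\alpha(\iota(z),u)$ is a sampler for $K$.

If it is $\Xcal$, put $F_r(z):=K(\{\iota<r\}|z)$. For $\zeta\in\Zcal^\Omega$ the map $F_r\circ\zeta$ has the form $\omega\mapsto\Pr(\iota(\alpha(\omega,U))<r)$, so $F_r$ is quasi-measurable by Lemma~\ref{lem:substitution}. By \eqref{eq:quantile} the law of $q_F(z,U)$ is $\iota_*K(\,\cdot\,|z)$. So $\rho\circ q_F$ is a sampler for $K$.
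\end{Prf}

\subsection{Resampling}

\begin{Prf}{Lemma}{lem:inversion}
Let $\iota:\Ycal\to\Omega$ be injective and quasi-measurable, and put $d_n(y):=\lfloor2^n\iota(y)\rfloor$. With $0/0:=0$ define:
\[ F_r(z,y):=\limsup_{n\to\infty}
\frac{\Pr\big(U<r,\;d_n(h(z,U))=d_n(y)\big)}{\Pr\big(d_n(h(z,U))=d_n(y)\big)},
\qquad g:=q_F. \]
The $F_r$ are quasi-measurable by Lemma~\ref{lem:substitution}, and hence so is $g$.

Fix $z$, and put $Y:=h(z,U)$ and $\tilde U:=g(z,Y,U')$. Evaluated at $y=Y$, the $n$-th quotient is a version of $\Pr(U<r\mid d_n(Y))$. The $\sigma$-algebras generated by the $d_n(Y)$ increase to the one generated by $\iota(Y)$. So L\'evy's theorem gives $F_r(z,Y)=\Pr(U<r\mid\iota(Y))$ almost surely. For $s\in(0,1]$ and Borel $D\ins\Omega$, substitution, \eqref{eq:quantile} and monotone convergence now give:
\[ \Pr(\tilde U<s,\;\iota(Y)\in D)
=\E\Big[1_D(\iota(Y))\sup_{r<s}F_r(z,Y)\Big]
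=\Pr(U<s,\;\iota(Y)\in D). \]
Thus $(\tilde U,\iota(Y))\sim(U,\iota(Y))$, and in particular $\tilde U\sim U$. The event $\{(u,t)\mid\iota(h(z,u))=t\}$ always contains the second pair, so it almost surely contains the first. As $\iota$ is injective, $Y=h(z,\tilde U)$ almost surely. Therefore:
\[ (\tilde U,Y)\sim(\tilde U,h(z,\tilde U))\sim(U,h(z,U))=(U,Y). \]
This is the claim.
\end{Prf}

\begin{Prf}{Lemma}{lem:resampling}
We use induction on $m$. For $m=0$ take $\Gamma(u):=u$. Suppose that $\Gamma_0$ works for the first $m-1$ messages. So for every $w$, with $Z:=(Y_1,\dots,Y_{m-1})(U,w)$:
\begin{equation}
\label{eq:ind}
(U,Z)\sim(\Gamma_0(Z,U'),Z).
\end{equation}

\emph{Case (b).} Put $\Gamma(z,y,u):=\Gamma_0(z,u)$ and apply $(u,z)\mapsto(u,z,b_m(z,w))$ to \eqref{eq:ind}.

\emph{Case (a).} Let $g$ be given by Lemma~\ref{lem:inversion} for $h(z,u):=a_m(z,\Gamma_0(z,u))$, and put:
\[ \Gamma(z,y,u):=\Gamma_0(z,g(z,y,u)). \]
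This map does not involve $w$. With $Y':=h(Z,U')$ we get for every $w$:
\begin{align*}
(U,Z,Y_m)&\sim(\Gamma_0(Z,U'),Z,Y')\\
&\sim(\Gamma(Z,Y',U''),Z,Y')\\
&\sim(\Gamma(Z,Y_m,U''),Z,Y_m).
\end{align*}
The first step applies $(u,z)\mapsto(u,z,a_m(z,u))$ to \eqref{eq:ind}. The second holds by Lemma~\ref{lem:inversion} for each fixed $z$ in place of $Z$, and then by substitution, since $Z$ involves only $U$. The third is substitution again, since $(Z,Y')\sim(Z,Y_m)$ by the first step.
\end{Prf}

\subsection{Causal Models}

\begin{Prf}{Lemma}{lem:splitting}
Call a walk \emph{good} if it starts in $A\sm C$, its inner nodes lie in $C$ exactly at the colliders, and, in case it ends in $C$, its last edge points into its last node. A good walk that ends outside $C$ is not blocked, and no edge points into an input. So no good walk ends in $J\cup(B\sm C)$. Put:
\[ R:=(A\sm C)\cup\{c\in C\mid\text{a good walk ends in }c\},\qquad L:=\bigcup_{r\in R}S(r). \]

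We claim that if $S(v)$ meets $L$, then a good walk ends in $v$. Let $t\in S(r)\cap S(v)$ with $r\in R$. Take a good walk ending in $r$, the trivial one if $r\notin C$. If $v=r$ we are done. Otherwise $t\notin C$, because $S(r)\cap C\ins\{r\}$ and $S(v)\cap C\ins\{v\}$. Extend the walk by the directed walks that witness $t\in S(r)$ and $t\in S(v)$:
\[ r\leftarrow\cdots\leftarrow t\to\cdots\to v. \]
The inner nodes of this piece are non-colliders outside $C$. If $r\in C$ then $t\neq r$, so $r$ becomes a collider. If $v\in C$ then $t\neq v$, so the last edge points into $v$. The extended walk is therefore good.

By the claim, $S(v)\cap L=\emptyset$ for $v\in J\cup(B\sm C)$. This gives $L\ins V$ and point 2. If $v\in C$ and $S(v)$ meets $L$, then $v\in R$ by the claim, which gives point 3. Point 1 holds by construction.
\end{Prf}

\begin{Prf}{Theorem}{thm:gmp}
The first assumption implies the second by Lemma~\ref{lem:sampler} and Remark~\ref{rem:meas}. So let $f_v$ be a sampler for $\Pk_v$. Give each output $v$ a seed $\xi_v\in\Omega$ and each input $j$ a seed $\xi_j\in\Xcal_j$. Define functions of the seeds by:
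\[ X_j:=\xi_j,\qquad X_v:=f_v(X_{\Pa(v)},\xi_v). \]
If $\xi_J=x_J$ and $\xi_V$ is uniform on $\Omega^V$, then substitution along the topological order $<$ shows that $X_V$ has law $\Pk(X_V\|X_J=x_J)$. Expanding recursively all parents that are not in $C$, we obtain quasi-measurable maps $\varphi_v$ such that, for all seeds and every node $v$:
\[ X_v=\varphi_v\big(X_{\{c\in C\,\mid\,c<v\}},\;\xi_{S(v)}\big). \]

Take $L$ from Lemma~\ref{lem:splitting}. Write $\xi_L=\sigma(u)$, where $\sigma:\Omega\to\Omega^L$ is a Borel map with $\sigma(U)$ uniform, obtained by distributing binary digits. Collect all other seeds in $w\in\Wcal:=\Xcal_J\times\Omega^{V\sm L}$.

By point 3 of that lemma, the variables $X_c$, $c\in C$, taken in topological order, form a conversation as in Lemma~\ref{lem:resampling}. Indeed, if $S(c)\ins L$ then $c\in V$, so $\Xcal_c$ is countably separated and the rule has form (a). Otherwise it has form (b). Let $\Gamma$ be the resulting map. By points 1 and 2 there are quasi-measurable maps $\alpha,\beta$ with:
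\[ X_A=\alpha(X_C,u),\qquad X_B=\beta(X_C,w), \]
where coordinates that lie in $C$ are simply copied from $X_C$. Define $Q$ as the Markov kernel with the sampler:
\[ f(x_C,u):=\alpha(x_C,\Gamma(x_C,u)). \]

Now put $u=U$ and fix $w$. Applying $(u,x_C)\mapsto(\alpha(x_C,u),\beta(x_C,w),x_C)$ to the conclusion of Lemma~\ref{lem:resampling} gives:
\[ (X_A,X_B,X_C)\sim(f(X_C,U'),X_B,X_C). \]
By substitution this remains true for $w=(x_J,\xi_{V\sm L})$ with any fixed $x_J$ and with $\xi_{V\sm L}$ uniform and independent of $U,U'$. The two sides then have as their laws the two sides of \eqref{eq:tci} at $x_J$.
\end{Prf}

\section{Appendix - Disintegration}
\label{app:disint}

\begin{Prf}{Corollary}{cor:disint}
Finite products of standard spaces are standard, since $\Omega\times\Omega\cong\Omega$. So each hypothesis is preserved when $\Zcal$ is replaced by $\Zcal\times\Omega$, and only the factorization needs proof.

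Suppose first that $K$ has a sampler $(k,h):\Zcal\times\Omega\to\Xcal\times\Ycal$ and that $\Ycal$ is countably separated. With $g$ from Lemma~\ref{lem:inversion} for $h$, the kernel $Q$ with sampler $k(z,g(z,y,u))$ satisfies $K=Q\otimes K_\Ycal$ by substitution. Together with Lemma~\ref{lem:sampler} this proves case 2.

\emph{Case 1.} Let $\iota:\Ycal\to\Omega$ be injective and quasi-measurable, and put $e:=\id\times\iota$. The kernel $e_*K$ has a sampler, because $\Xcal\times\Omega$ is standard. The first paragraph factors it with a kernel $Q'$ that has a sampler. Put $Q(\,\cdot\,|y,z):=Q'(\,\cdot\,|\iota(y),z)$.

For fixed $z$, the measures $K(\,\cdot\,|z)$ and $(Q\otimes K_\Ycal)(\,\cdot\,|z)$ are the laws of random elements $\alpha(U)$ and $\beta(U)$ with $e\alpha(U)\sim e\beta(U)$. Apply Lemma~\ref{lem:inversion}, without a parameter, to $e\alpha$, and put $\tilde U:=g(e\beta(U),U')$. By substitution:
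\[ (\tilde U,e\beta(U))\sim(g(e\alpha(U),U'),e\alpha(U))\sim(U,e\alpha(U)). \]
The graph of $e\alpha$ is an event, since $\Xcal\times\Omega$ is countably separated. So $\tilde U$ is uniform and $e\alpha(\tilde U)=e\beta(U)$ almost surely. As $e$ is injective, $\beta(U)\sim\alpha(\tilde U)\sim\alpha(U)$.

\emph{Case 3.} Put $Q(D|y,z):=K(D\times\{y\}|z)/K(\Xcal\times\{y\}|z)$, and $Q(D|y,z):=K(D\times\Ycal|z)$ where the denominator vanishes. Every event of $\Xcal\times\Ycal$ is the countable disjoint union of its slices over the points $y$, so $K=Q\otimes K_\Ycal$.

To see that $Q$ is a Markov kernel, let $(\eta,\zeta)\in(\Ycal\times\Zcal)^\Omega$ and let $(k,h)$ be a sampler for $K\circ\zeta$. Put $F_r(\omega):=\Pr(U<r\mid h(\omega,U)=\eta(\omega))$, and $F_r(\omega):=r$ where the condition has probability zero. These maps are quasi-measurable by Lemma~\ref{lem:substitution}. By \eqref{eq:quantile}, the map $k(\omega,q_F(\omega,u))$ is a sampler for $Q\circ(\eta,\zeta)$.
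\end{Prf}

\end{document}
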